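\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Self-similar metabelian groups and their subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture of Kochloukova and Luiz that a finitely presented self-similar metabelian group has no subgroup $\Z\wr\Z$. This is the only obstruction: every finitely generated metabelian group without such a subgroup embeds in a finitely presented self-similar metabelian group. We also characterize the finitely generated subgroups of finitely generated self-similar metabelian groups, determine when $A\rtimes Q$ is self-similar for an integral domain $A=\Z Q/I$, and show that for arbitrary ideals $I$ this problem is undecidable.
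\end{abstract}

\section{Introduction}

A group is self-similar if it has a faithful state-closed action on a regular rooted tree of finite degree. It is transitive self-similar if the action can be chosen transitive on the first level. By the work of Nekrashevych and Sidki \cite{NS} and of Dantas, Santos and Sidki \cite{DSS}, both properties can be expressed through virtual endomorphisms. The nilpotent case was studied by Mathieu \cite{Mathieu}.

Among metabelian groups, $\Z\wr\Z$ is self-similar \cite{DSS} but not transitive self-similar \cite{DS}. Non-abelian free metabelian groups of finite rank are not transitive self-similar either \cite{BDS}. Kochloukova and Sidki \cite{KS} proved that $A\rtimes Q$ is transitive self-similar when $Q$ is finitely generated abelian and $A$ is a faithful finitely generated module of Krull dimension 1. They also embedded $C_p\wr\Z^d$ in a finitely presented self-similar metabelian group. For recent constructions of self-similar wreath products see \cite{ADO}.

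Kochloukova and Luiz \cite{KL} proved that $G=A\rtimes Q$, with $Q=\Z^s$ and $s\ge2$, is not self-similar under four hypotheses:
\begin{itemize}
\item $A=\Z Q/I$ is a domain of characteristic 0 and Krull dimension 2;
\item $A/pA$ is an infinite domain for all primes $p$;
\item all non-trivial elements of $Q$ have transcendental image in $A$;
\item $G$ is finitely presented.
\end{itemize}
In response to a question of Dantas, they conjectured that no finitely presented self-similar metabelian group contains $\Z\wr\Z$. They also recorded Sidki's question of whether the finitely generated self-similar metabelian groups can be classified. We prove the conjecture, together with a converse. We answer Sidki's question up to embedding, and we show that it has no algorithmic answer up to isomorphism.

Let $Q$ be a finitely generated abelian group and $A$ a finitely generated $\Z Q$-module. We write $\Ass_0(A)$ for the set of associated primes $P$ of $A$ with $P\cap\Z=0$, and $U_P$ for the image of $Q$ in the domain $\Z Q/P$.

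{\bf Definition} {\it A finitely generated multiplicative subgroup $U$ of a field of characteristic 0 is toric if any elements of $U$ that are multiplicatively independent modulo algebraic numbers are algebraically independent over $\QQ$. The module $A$ is toric if $U_P$ is toric for all $P\in\Ass_0(A)$. A finitely generated metabelian group $G$ is toric if $G'$ is a toric $\Z[G/G']$-module.}

For instance, in $\QQ(x,y)$ the group $\langle 2,x,y\rangle$ is toric and $\langle x,1+x\rangle$ is not.

{\bf Main Theorem} {\it Let $G$ be a finitely generated metabelian group.

1) $G$ embeds in a finitely generated self-similar metabelian group if and only if $G$ is toric.

2) $G$ embeds in a finitely presented self-similar metabelian group if and only if $G$ has no subgroup isomorphic to $\Z\wr\Z$.

In both parts the larger group can be chosen transitive self-similar.}

The ``only if'' half of 2) is the conjecture, and it contains the theorem of \cite{KL}. The ``if'' half is a self-similar version of the embedding theorem of Baumslag and Remeslennikov \cite{Baumslag,Rem}.

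For many split extensions no embedding is needed. We call a module {\it reduced} if it embeds in a finite direct sum of modules $\Z Q/P$ with $P$ prime.

{\bf Theorem A} {\it Let $G=A\rtimes Q$ be finitely generated, with $A$ and $Q$ abelian.

1) If $A$ is reduced, then $G$ is self-similar if and only if $A$ is toric. In particular, if $A=\Z Q/P$ is a domain, then $G$ is self-similar if and only if $A$ has positive characteristic or the image of $Q$ in $A$ is toric.

2) If the torsion subgroup of $A$ has square-free exponent and $G$ does not contain $\Z\wr\Z$, then $G$ is self-similar.}

Part 1) replaces the four hypotheses of \cite{KL} by a necessary and sufficient condition, valid in every Krull dimension. No effective condition exists for general modules.

{\bf Theorem B} {\it There is no algorithm which, given generators of an ideal $I$ of $\Z Q$ with $Q=\Z^s$, decides whether $(\Z Q/I)\rtimes Q$ is self-similar. This remains true if $\Z Q/I$ is required to be toric, $\Z$-torsion-free and of Krull dimension 2.}

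The groups used for Theorem B are not finitely presented. We do not determine which finitely presented metabelian groups are themselves self-similar, beyond what the Main Theorem and Theorem A give.

As in \cite{KL}, we disprove self-similarity by finding an invariant submodule. The new point is Theorem \ref{tech}, which produces one element whose denominators are bounded under all virtual endomorphisms at once. It rests on Laurent's theorem on subvarieties of tori \cite{Laurent}. The constructions in Section \ref{constr} use Cartier operators in positive characteristic. In characteristic 0 they adapt the division maps of \cite{KS} and the maps used for wreath products in \cite{DSS}. The Main Theorem and Theorem A are proved in Section \ref{proofs}, Theorem B in Section \ref{undec}, and Section \ref{examples} contains examples.

\section{Preliminaries on self-similar groups and virtual endomorphisms}

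A virtual endomorphism of $G$ is a homomorphism $f:H\to G$ with $[G:H]<\infty$. Composites of virtual endomorphisms, on their natural domains, are virtual endomorphisms. A subgroup $K$ is $f$-{\it invariant} if $K\subseteq H$ and $f(K)\subseteq K$. A family of virtual endomorphisms is {\it simple} if no non-trivial normal subgroup of $G$ is invariant under all its members.

\begin{theorem}[\cite{NS}, \cite{DSS}]
A group is self-similar if and only if it has a finite simple family of virtual endomorphisms. It is transitive self-similar if and only if it has a simple family with one member.
\end{theorem}

\begin{lemma}\label{index}
a) A normal subgroup $G_1$ of finite index in a self-similar group $G$ is self-similar.

b) A group with a (transitive) self-similar subgroup of finite index is (transitive) self-similar.

c) A finite direct product of transitive self-similar groups is transitive self-similar.
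\end{lemma}

\begin{proof}
For a), restrict each member $f$ of a simple family to $G_1\cap f^{-1}(G_1)$, and add the conjugations by a transversal of $G_1$. An invariant normal subgroup of $G_1$ is then normal in $G$, hence trivial. For b), a simple family of the subgroup is a simple family of the group. For c), take the product of simple virtual endomorphisms. The projections of an invariant normal subgroup are invariant and normal.
\end{proof}

Throughout, $Q$ is a finitely generated abelian group, $\Lambda=\Z Q$ and $Q^n=\{q^n\mid q\in Q\}$. Scalars are written on the left, and homomorphisms defined on $Q$ are extended linearly to $\Lambda$.

A {\it virtual semilinear map} of a $\Lambda$-module $A$ is a pair $(f,\phi)$ of the following kind. The map $\phi:Q_0\to Q$ is a virtual endomorphism of $Q$, the map $f:A_0\to A$ is additive on a $\Z Q_0$-submodule $A_0$ of finite index, and $f(qa)=\phi(q)f(a)$ for $q\in Q_0$, $a\in A_0$. Such a pair defines a virtual endomorphism $A_0\rtimes Q_0\to A\rtimes Q$. Invariant submodules always mean $\Lambda$-submodules.

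\begin{lemma}\label{criterion}
Let $Q$ be free abelian.

a) If finitely many virtual semilinear maps of $A$ have no common non-zero invariant submodule, then $A\rtimes Q$ is self-similar.

b) Suppose that one pair $(f,\phi)$ has no non-zero invariant submodule. Suppose also that $Q$ acts faithfully on $A$, or that $\phi$ is the map $Q^p\to Q$, $q^p\mapsto q$, for a prime $p$. Then $A^r\rtimes Q$ is transitive self-similar for every $r\ge1$.
\end{lemma}

\begin{proof}
The map $q^p\mapsto q$ has no non-trivial invariant subgroup. In a), add the pair $(0,\,q^2\mapsto q)$ to the family. An invariant normal subgroup then lies in $A$, so it is trivial.

In b), let $f$ act diagonally on $A^r$, and let $K$ be an invariant normal subgroup. The projections of $K\cap A^r$ are invariant submodules, so $K\cap A^r$ is trivial and $K$ centralizes $A^r$. Under either hypothesis $K$ has trivial image in $Q$, so $K=1$.
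\end{proof}

\section{Preliminaries on commutative algebra and $\Sigma$-theory}

\subsection{Finitely generated rings and modules}
We write $\QQ M=\QQ\otimes_\Z M$. A module $M$ is $P$-{\it coprimary} if $\Ass(M)=\{P\}$. If $M$ is also finitely generated, a power of $P$ kills $M$ and the elements outside $P$ act injectively. We use the following standard facts; see \cite{Eis,Mats}.

\begin{itemize}
\item[(F1)] A finitely generated $\Lambda$-module $A$ embeds in a finite direct sum of coprimary quotients, one for each associated prime. Consequently, for a homomorphism $Q_1\to Q$, the associated primes of $A$ over $\Z Q_1$ are the preimages of those over $\Lambda$. The torsion subgroup $T$ of $A$ has finite exponent, and $\Ass(A/T)=\Ass_0(A)$.
\item[(F2)] Let $R$ be a finitely generated domain. Its maximal ideals have finite index and intersect in $0$. Its normalization is a finite $R$-module, and $\operatorname{ht}\pp+\dim R/\pp=\dim R$ for all primes $\pp$. In characteristic 0, $\dim R=1+\operatorname{trdeg}_\QQ R$.
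\item[(F3)] If $B$ is a $\Z$-torsion-free finitely generated module over a finitely generated commutative ring, then $\bigcap_j\ell^jB=0$ for almost all prime numbers $\ell$. This follows from Krull's intersection theorem, since almost all $\ell$ are non-units modulo each associated prime.
\item[(F4)] A module and its injective hull have the same associated primes. Let $E$ be the injective hull of $\Lambda/P$. Then $E$ is a $\Lambda_P$-module, the annihilator in $E$ of any power of $P$ is finitely generated over $\Lambda_P$, and every finitely generated $P$-coprimary module embeds in a finite direct power of $E$.
\end{itemize}

\begin{lemma}\label{denom}
Let $M$ be a finitely generated $P$-coprimary $\Lambda$-module, where $P\cap\Z=0$. There is an integer $N\ge1$ with the following property. If $x\in\QQ M$ and $Jx\subseteq M$ for an ideal $J$ whose image in $R=\Lambda/P$ lies in no prime of height at most 1, then $Nx\in M$.
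\end{lemma}

\begin{proof}
Suppose first that $PM=0$. Then $M$ is a torsion-free $R$-module and embeds in some $\widetilde R^k$, where $\widetilde R$ is the normalization. By (F2) no height one prime of $\widetilde R$ contains the image of $J$. Since $\widetilde R$ is the intersection of its localizations at these primes, $x\in\widetilde R^k$. So we take for $N$ the exponent of the torsion subgroup of $\widetilde R^k/M$.

In general we induct on the least $n$ with $P^nM=0$. Let $n\ge2$ and $M_1=\{a\in M\mid Pa=0\}$. Multiplication by generators of $P$ embeds $M/M_1$ in a power of $M$. Thus $M/M_1$ is $P$-coprimary, and it is killed by $P^{n-1}$. By induction there is $N'$, independent of $x$ and $J$, such that $N'x=a+x_1$ with $a\in M$ and $x_1\in\QQ M_1$. Now $Jx_1\subseteq M\cap\QQ M_1=M_1$, and the first case applies to $x_1$.
\end{proof}

\subsection{Toric groups}
Let $U$ be a finitely generated multiplicative subgroup of a field of characteristic 0, and let $U_{alg}$ be the subgroup of its algebraic elements. Then $U/U_{alg}$ is free abelian. The group $U$ is toric exactly when a basis of a complement of $U_{alg}$ is algebraically independent. Being toric passes to subgroups and to overgroups of finite index.

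Call a homomorphism $\omega:U\to\QQ$ a {\it weight} if the field $\QQ(U)$ has a derivation $D$ with $D(u)=\omega(u)u$ for all $u\in U$. Let $U^\circ$ be the intersection of the kernels of all weights. It contains $U_{alg}$, because derivations vanish on algebraic numbers.

\begin{lemma}\label{core}
a) $U=U^\circ\times\langle t_1,\dots,t_k\rangle$ with $t_1,\dots,t_k$ algebraically independent over $\QQ(U^\circ)$.

b) If $U=V\times\langle t_1,\dots,t_k\rangle$ with $t_1,\dots,t_k$ algebraically independent over $\QQ(V)$, then $U^\circ\le V$. Hence $U$ is toric if and only if $U^\circ=U_{alg}$.

c) Let $V$ have finite index in $U^\circ$. If $V\le U_1$, where $U_1$ is a finitely generated multiplicative subgroup of an extension field of $\QQ(V)$, then $V\le U_1^\circ$.
\end{lemma}

\begin{proof}
a) The group $U/U^\circ$ is torsion-free, hence free. The derivations attached to weights are $\QQ(U^\circ)$-linear. Representatives of distinct cosets of $U^\circ$ are common eigenvectors of these derivations with distinct systems of eigenvalues, so they are linearly independent over $\QQ(U^\circ)$.

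b) Use the derivations $t_i\,\partial/\partial t_i$. The last assertion follows from this and a).

c) Let $\omega$ be a weight of $U_1$ with derivation $D$. Then $D$ restricts to a derivation of $\QQ(V)$, which extends to the finite extension $\QQ(U^\circ)$. If $u\in U^\circ$ and $u^n\in V$ with $n\ge1$, the extension satisfies $D(u)=\frac1n\omega(u^n)u$. Extend it to $\QQ(U)$ by $D(t_i)=0$, with $t_i$ as in a). We obtain a weight of $U$ that agrees with $\omega$ on $V$. Hence $\omega(V)=0$.
\end{proof}

The Diophantine input is the Mordell--Lang theorem for tori.

\begin{theorem}[Laurent \cite{Laurent}]\label{laurent}
Let $X$ be a Zariski closed subset of $(\CC^\times)^s$, and let $\Gamma\le\CC^\times$ be a subgroup of finite torsion-free rank. Then $X\cap\Gamma^s$ is covered by finitely many cosets of subtori, each contained in $X$.
\end{theorem}

\subsection{$\Sigma$-theory}
A valuation of a ring $R$ is a map $v:R\to\mathbb R\cup\{\infty\}$ with $v(0)=\infty$, $v(1)=0$, $v(ab)=v(a)+v(b)$ and $v(a+b)\ge\min\{v(a),v(b)\}$. Consider the characters $Q\to\mathbb R$ induced by valuations of the rings $\Lambda/P$ with $P\in\Ass(A)$. We call $A$ {\it tame} if no non-zero character occurs among them together with its negative.

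\begin{theorem}[\cite{BS}, {\cite[Thm.~8.1]{BG}}]\label{tame}
A finitely generated extension of an abelian group $A$ by an abelian group $Q$ is finitely presented if and only if $A$ is a tame $\Z Q$-module.
\end{theorem}

\begin{lemma}\label{wreath}
Let $G$ be a finitely generated extension of an abelian group $A$ by $Q$. The following are equivalent, and they hold if $A$ is toric and tame:

i) $G$ does not contain $\Z\wr\Z$;

ii) $U_P$ consists of algebraic numbers for every $P\in\Ass_0(A)$;

iii) $\QQ A$ is finite dimensional.
\end{lemma}

\begin{proof}
If $P=\ann(a)$ and $g\in G$ has transcendental image in $\Lambda/P$, then $\langle a,g\rangle\simeq\Z\wr\Z$. So i) implies ii). By (F1), ii) implies iii). The derived subgroup of $\Z\wr\Z$ is free abelian of infinite rank, so iii) implies i).

Suppose that $U_P$ is toric and not algebraic. Then $\Lambda/P$ is a Laurent polynomial ring in variables $t_1,\dots,t_k\in U_P$, $k\ge1$, over the ring generated by the algebraic elements of $U_P$. The lowest degree in $t_1$ and minus the highest degree in $t_1$ are valuations inducing opposite non-zero characters. So $A$ is not tame.
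\end{proof}

The next lemma is the localization trick of Baumslag and Remeslennikov.

\begin{lemma}\label{baumslag}
Let $Q$ be free abelian and $M$ a finitely generated $P$-coprimary module. There are a free abelian group $\widehat Q\ge Q$ of finite rank and a finitely generated tame $\widehat P$-coprimary $\Z\widehat Q$-module $\widehat M\supseteq M$ such that $\Z\widehat Q/\widehat P$ and $\Lambda/P$ have the same field of fractions.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_s$ be a basis of $Q$. Choose $g_i\in\{1+x_i,\ 1+x_i+x_i^2\}$ outside $P$. Put $\widehat M=M[g_1^{-1},\dots,g_s^{-1}]$ and $\widehat Q=Q\times\langle y_1,\dots,y_s\rangle$, with $y_i$ acting as $g_i$. For any valuation $v$ of $\Z\widehat Q/\widehat P$, the point $(v(x_i),v(y_i))$ lies on one of the rays spanned by $(1,0)$, $(0,1)$ and $(-1,-\deg g_i)$. No two of these rays are opposite, so $\widehat M$ is tame.
\end{proof}

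\section{The main technical result}

\begin{theorem}\label{tech}
Let $G$ be a finitely generated group and $A$ an abelian normal subgroup such that $Q=G/A$ is free abelian. Let $T$ be the torsion subgroup of $A$. If $A$ is not toric, there is $a\in A\setminus T$ such that
$$f(ma)\in mA+T$$
for every virtual endomorphism $f:H\to G$ and every $m\ge1$ with $ma\in H$.
\end{theorem}

\begin{proof}
{\bf Step 1. Choice of a prime.} Let $\Ass_0(A)=\{P_1,\dots,P_r\}$ and $\overline A=A/T$. Fix an embedding $(\pi_k):\overline A\to\bigoplus_kM_k$ with $M_k$ finitely generated and $P_k$-coprimary, and fix $n$ with $P_k^nM_k=0$ for all $k$. Choose ring homomorphisms $\chi_k:\Lambda\to\CC$ with kernel $P_k$, and put $U_k=\chi_k(Q)$. Let $\Gamma$ be the group of complex numbers that have a positive power in $U_1\cdots U_r$. It has finite torsion-free rank.

Among the non-toric groups $U_k$, choose one for which $U_k^\circ$ has the largest rank. Denote it by $U$, and denote the corresponding prime and homomorphism by $P$ and $\chi$. By Lemma \ref{core}, $U^\circ$ contains a transcendental number. Put $Q^\circ=\{q\in Q\mid\chi(q)\in U^\circ\}$. We call $\xi\in\Hom(Q,\CC^\times)$ {\it generic} if $\xi$ and $\chi$ have the same kernel on the ring $\Z Q^\circ$.

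{\bf Step 2.} {\it There is $b\in\Lambda\setminus P$ such that every $\xi\in\Hom(Q,\Gamma)$ with $\xi(P)=0$ and $\xi(b)\ne0$ is generic.}

Apply Theorem \ref{laurent} to the zero set of $P$ in $\Hom(Q,\CC^\times)$. Its points with values in $\Gamma$ are covered by finitely many sets
$$Z_j=\{\xi\mid\xi|_{Q_j}=\gamma_j\}$$
on which $P$ vanishes, where $Q=Q_j\times W_j$ and $\gamma_j\in\Hom(Q_j,\CC^\times)$. Let $\pp_j$ be the kernel of $\gamma_j$ on $\Z Q_j$. The ideal of elements of $\Lambda$ vanishing on $Z_j$ is $\pp_j\Lambda$, and it contains $P$. Choose $b\notin P$ in the product of those ideals $\pp_j\Lambda$ that differ from $P$.

If $\xi$ is as in the claim, then $\xi\in Z_j$ for some $j$ with $\pp_j\Lambda=P$. In this case $\Lambda/P$ is the group ring $(\Z Q_j/\pp_j)[W_j]$, so $Q^\circ\le Q_j$ by Lemma \ref{core}\,b). Both $\xi$ and $\chi$ have kernel $\pp_j$ on $\Z Q_j$. Hence $\xi$ is generic.

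{\bf Step 3.} {\it Let $Q_0$ have finite index in $Q$, let $\eta\in\Hom(Q_0,\Gamma)$, and let $\pp$ be the kernel of $\eta$ on $\Z Q_0$. If $\eta$ has no generic extension to $Q$, then $sb\in\pp\Lambda+P$ for some $s\in\Z Q_0\setminus\pp$.}

Regard $\CC$ as a $\Z Q_0$-algebra via $\eta$. The algebra $\CC\otimes_{\Z Q_0}\Lambda$ has dimension $[Q:Q_0]$, and $\eta$ has exactly $[Q:Q_0]$ extensions to $Q$. So this algebra is a product of copies of $\CC$ indexed by the extensions. Its quotient $\CC\otimes_{\Z Q_0}\Lambda/P$ is the product over the extensions that kill $P$. These take values in $\Gamma$, so they kill $b$ by Step 2. Thus $b$ vanishes in $\CC\otimes_{\Z Q_0}\Lambda/P$. It therefore vanishes in $\kappa\otimes_{\Z Q_0}\Lambda/P$, where $\kappa\subseteq\CC$ is the field of fractions of $\eta(\Z Q_0)$. The last ring is the localization of $\Lambda/(\pp\Lambda+P)$ at $\Z Q_0\setminus\pp$, which proves the claim.

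{\bf Step 4. Linearization.} Fix $v\in A$ with annihilator $P$. Put
$$L=\Lambda bv\simeq\Lambda/P,\qquad a_0=b^{n+1}v\in L\setminus\{0\}.$$
Let $f:H\to G$ be any virtual endomorphism, and put $Q_0=HA/A$.

The extensions of the trivial character of $Q_0$ take values in roots of unity, so they are not generic. By Step 3, $cb\in\mathfrak I\Lambda+P$ for some integer $c\ne0$, where $\mathfrak I$ is the augmentation ideal of $\Z Q_0$. If $c'\ge1$ and $c'A\subseteq H$, we obtain
$$cc'L\subseteq\mathfrak I(A\cap H)\subseteq H'.$$
As $H/H'$ is finitely generated, $L_0=L\cap H'$ is a $\Z Q_0$-submodule of finite index in $L$. Moreover $f(L_0)\subseteq G'\subseteq A$.

Lift a basis of $Q_0$ to elements $h_i\in H$, and define $\phi:Q_0\to Q$ by $\phi(h_iA)=f(h_i)A$. Then $f(qx)=\phi(q)f(x)$ for $q\in Q_0$ and $x\in L_0$. The induced map $L_0\to\overline A$ extends uniquely to an additive map $\widetilde f:L\to\QQ\overline A$, which satisfies the same identity. For $J=\ann_{\Z Q_0}(L/L_0)$ we have
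\begin{equation}\label{J}
\phi(J)\widetilde f(L)\subseteq\overline A.
\end{equation}
Since $L/L_0$ is finite, there is $d\ge1$ such that $J$ contains $d$ and all $q^d-1$ with $q\in Q_0$.

{\bf Step 5.} {\it There is $N\ge1$, independent of $f$, with $N\widetilde f(a_0)\in\overline A$.}

Fix $k$. Put $x_k=\pi_k\widetilde f(a_0)\in\QQ M_k$ and $\eta=\chi_k\phi$. The kernel of $\eta$ on $\Z Q_0$ is $\pp=\phi^{-1}(P_k)$.

Suppose that $\eta$ has no generic extension. With $s$ as in Step 3 we have $s^nb^n\in\pp^n\Lambda+P$, so $s^na_0\in\pp^nL$. Therefore $\phi(s)^nx_k\in P_k^n\,\QQ M_k=0$. Since $\phi(s)\notin P_k$, we get $x_k=0$.

Suppose that $\eta$ has a generic extension $\xi$. Then $\chi(q)\mapsto\xi(q)$, for $q\in Q^\circ$, defines a field embedding $\QQ(U^\circ)\to\CC$. It maps a subgroup of finite index in $U^\circ$ onto $V=\eta(Q^\circ\cap Q_0)\le U_k$. By Lemma \ref{core}\,c), $V\le U_k^\circ$. As $V$ contains a transcendental number, $U_k$ is not toric. The choice of $U$ now shows that $V$ has finite index in $U_k^\circ$.

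Let $\mathfrak q$ be a prime of $R_k=\chi_k(\Lambda)$ containing $\eta(J)$. It contains $d$ and all $u^d-1$ with $u\in V$. So the subring generated by $U_k^\circ$ has finite image in $R_k/\mathfrak q$. If $\rho$ is the rank of $U_k/U_k^\circ$, it follows that $\dim R_k/\mathfrak q\le\rho$. On the other hand, by (F2) and Lemma \ref{core}\,a),
$$\dim R_k=1+\operatorname{trdeg}_\QQ\QQ(U_k^\circ)+\rho\ge\rho+2.$$
Hence $\operatorname{ht}\mathfrak q\ge2$. By (\ref{J}) and Lemma \ref{denom}, applied to the ideal $\phi(J)\Lambda$, we have $N_kx_k\in M_k$ with $N_k$ depending only on $M_k$.

So $N_kx_k\in M_k$ in both cases. We take for $N$ the product of the $N_k$ and the exponent of the torsion subgroup of $(\bigoplus_kM_k)/\overline A$.

{\bf Step 6. Conclusion.} Put $a=Na_0$, and suppose that $ma\in H$. A positive multiple of $ma$ lies in $L_0$, so a positive power of $f(ma)$ lies in $A$. Since $Q$ is torsion-free, $f(ma)\in A$. Its image in $\overline A$ is $m\widetilde f(a)$, which lies in $m\overline A$.
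\end{proof}

\begin{corollary}\label{obstruction}
Let $G$ be a finitely generated self-similar group, and let $A$ be an abelian normal subgroup with $G/A$ abelian. Then $A$ is a toric $\Z[G/A]$-module.
\end{corollary}

\begin{proof}
Suppose not. By Lemma \ref{index}\,a) and (F1) we may pass to a subgroup of finite index and assume that $G/A$ is free abelian. Take $a$ as in Theorem \ref{tech}. Let $f_i:H_i\to G$ be a finite simple family. Choose $m_0\ge1$ with $m_0A\subseteq\bigcap_iH_i$, let $e$ be the exponent of $T$, and put $m=em_0$.

We claim that every composite $w$ of the $f_i$ and inner automorphisms is defined at $ma$, and that $w(ma)\in mA$. We induct on the length of $w$. Inner automorphisms preserve $mA$. If $w(ma)=mc$ with $c\in A$, then $f_iw$ is defined at $ma$, and $f_iw(ma)\in mA+T$ by Theorem \ref{tech}. Also $f_iw(ma)=f_i(m_0c)^e$. As $G/A$ is torsion-free, $f_i(m_0c)\in A$. Since $eA\cap T=0$, we get
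$$f_iw(ma)\in eA\cap(mA+T)=mA.$$
This proves the claim. The elements $w(ma)$ generate a non-trivial normal subgroup that is invariant under all the $f_i$, a contradiction.
\end{proof}

\section{Constructions of virtual endomorphisms}\label{constr}

In this section $Q$ is free abelian. Let $R$ be a finitely generated domain of characteristic $p$. A {\it Cartier operator} is an additive map $C:R\to R$ with $C(r^px)=rC(x)$. Non-zero ones exist, because $R$ is a finitely generated torsion-free module over its subring of $p$-th powers. The following lemma is a form of the existence of test elements, due to Hochster and Huneke \cite{HH}.

\begin{lemma}\label{test}
For every non-zero Cartier operator $C$ of $R$ there is a maximal ideal $\mm$ that contains no non-zero ideal $\fa$ with $C(\fa)\subseteq\fa$.
\end{lemma}

\begin{proof}
Extend $C$ to the field of fractions $K$. View $K$ as a finite dimensional vector space over itself via Frobenius. The bilinear form $C(xy)$ is non-degenerate. Take a basis $e_i\in R$ with dual basis $e_i^*$, so that $x=\sum_iC(xe_i^*)^pe_i$ for all $x\in K$. Choose $s\in R\setminus\{0\}$ with all $se_i^*\in R$, and a maximal ideal $\mm$ not containing $s$.

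Let $\fa\subseteq\mm$ be an ideal with $C(\fa)\subseteq\fa$. For $x\in\fa$ we have $sx=\sum_iC(xse_i^*)^pe_i\in\fa^2$. Hence $\fa R_\mm\subseteq\mm\fa R_\mm$, and $\fa=0$ by Nakayama's lemma.
\end{proof}

If $P\cap\Z=0$ and $U_P$ is toric, we write $Q=Q_a\times W$, where $Q_a$ is the preimage of the algebraic elements of $U_P$. Then $\Lambda/P$ is the group ring $\OO[W]$, where $\OO$ is the image of $\Z Q_a$ and is a subring of a number field. For a $\Z Q_a$-module $B$ we consider the $\Lambda$-module $B[W]=B\otimes_\Z\Z W$ and the maps
$$C_n\Big(\sum_{t\in W}b_tt\Big)=\sum_{t\in W}b_{t^n}t,\qquad \Phi_n\Big(\sum_{t\in W}b_tt\Big)=\sum_{t\in W}b_tt^n,\qquad\varepsilon\Big(\sum_{t\in W}b_tt\Big)=\sum_{t\in W}b_t.$$
They are $\Z Q_a$-linear. They are semilinear for $t^n\mapsto t$, $t\mapsto t^n$ and $t\mapsto1$, respectively. For large $j$, $C_2^j(x)$ is the constant coefficient of $x$.

\begin{proposition}\label{envelope}
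Let $M$ be a finitely generated $P$-coprimary module, where $\Lambda/P$ has positive characteristic or $U_P$ is toric. Then $M$ embeds in a finitely generated module $M^*$ such that $(M^*)^r\rtimes Q$ is transitive self-similar for every $r\ge1$. If $\Lambda/P$ has positive characteristic or $U_P$ is algebraic, then each associated prime of $M^*$ is $P$ or the augmentation ideal.
\end{proposition}

\begin{proof}
{\bf Case 1:} $R=\Lambda/P$ has characteristic $p$. By (F4) it is enough to treat a submodule $M$ of the injective hull $E$ of $R$. Let $\Phi$ be the ring endomorphism of $\Lambda$ induced by $q\mapsto q^p$, so that $\Phi(\lambda)\equiv\lambda^p\pmod p$. Let $C:R\to R$ be a non-zero Cartier operator. If $\Lambda$ acts on the source through $\Phi$, then $C$ is a module homomorphism $R\to E$. By injectivity it extends to an additive map $C:E\to E$ with
$$C(\Phi(\lambda)x)=\lambda C(x)\qquad(\lambda\in\Lambda,\ x\in E).$$

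We first find a finitely generated submodule stable under $C$, by the usual contraction argument for Cartier modules (compare \cite{BB}). Choose $n\ge1$ with $P^nM=0$, and put $I=P^{2n}+p^n\Lambda$. From $\Phi(P)\subseteq P^2+p\Lambda$ we get $\Phi(I)\subseteq I$. Hence $C$ preserves $E_I=\{x\in E\mid Ix=0\}$.

Let $M_1\subseteq E_I$ be a finitely generated $\Lambda$-submodule that contains $M+R$ and generates $E_I$ over $\Lambda_P$. Since $\Lambda$ is finite over $\Phi(\Lambda)$, the module $C(M_1)$ is finitely generated. So $gC(M_1)\subseteq M_1$ for some $g\notin P$. The element $h=g^{p^{n-1}}$ satisfies $\Phi(h)\equiv h^p\pmod{p^n}$. Put $M^*=h^{-2}M_1$. Then
$$C(M^*)\subseteq C(h^{-p}M_1)=h^{-1}C(M_1)\subseteq M^*.$$

Let $\mm\subset R$ be given by Lemma \ref{test}, and let $\mathfrak n$ be its preimage in $\Lambda$. By the Artin--Rees lemma, $M_0=\mathfrak n^jM^*$ satisfies $M_0\cap R\subseteq\mm$ for large $j$. It has finite index in $M^*$. Consider the pair $(C|_{M_0},\,q^p\mapsto q)$. As $R$ is essential in $E$, a non-zero invariant submodule would meet $R$ in a non-zero $C$-stable ideal contained in $\mm$. There is no such ideal, so Lemma \ref{criterion}\,b) applies.

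{\bf Case 2:} $U_P$ is toric. Choose $n$ with $P^nM=0$, and put $S=\QQ Q_a/(P\cap\Z Q_a)^n\QQ Q_a$. This is a finite dimensional algebra acting on $\QQ M$. So $\QQ M$ is finitely generated over $\QQ W$. It is torsion-free over $\QQ W$, since $P\cap\Z W=0$. Choose a $\QQ W$-linear embedding $\alpha:\QQ M\to(\QQ W)^k$. Then $x\mapsto(s\mapsto\alpha(sx))$ is a $\Lambda$-linear embedding
$$M\to\Hom_\QQ(S,(\QQ W)^k)=\Hom_\QQ(S,\QQ^k)[W].$$
Its image lies in $B[W]$ for some finitely generated $\Z Q_a$-submodule $B$ of $\Hom_\QQ(S,\QQ^k)$. Add to $B$ a free abelian group of finite rank on which $Q_a$ acts faithfully by unipotent matrices. Now $B$ is faithful and torsion-free of finite rank. By (F3) there is a prime $\ell$ with $\bigcap_j\ell^jB=0$, and $B/\ell B$ is finite.

If $W=1$, take $M^*=B$ and the pair $(\ell b\mapsto b,\ \mathrm{id}_Q)$. It has no non-zero invariant submodule, and the associated primes of $B$ are as claimed.

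If $W\ne1$, take $M^*=B[W]\oplus B$, with $W$ acting trivially on the second summand. On $B[W]\oplus\ell B$ define
$$f(x,b)=(C_2(x),\ \varepsilon(x)+b/\ell),\qquad\phi(qt^2)=qt\quad(q\in Q_a,\ t\in W).$$
Let $N$ be an invariant submodule. Then $N\cap(0\oplus B)$ is closed under division by $\ell$, so it is zero. Suppose that $N\ne0$. After translating an element by $W$ and iterating $f$, we find $(b,b')\in N$ with $0\ne b\in B$. Let $t$ belong to a basis of $W$. Then $N$ contains, in turn,
$$(t-1)(b,b')=(bt-b,0),\qquad f(bt-b,0)=(-b,0),\qquad f(bt,0)=(0,b).$$
This is a contradiction. In both subcases $Q$ acts faithfully on $M^*$, so Lemma \ref{criterion}\,b) applies.
\end{proof}

\begin{proposition}\label{detect}
Let $R=\Lambda/P$, where $R$ has positive characteristic or $U_P$ is toric. Let $\pi:A\to R$ and $\iota:R\to A$ be module homomorphisms with $\pi\iota\ne0$. Then $A$ has a finite family of virtual semilinear maps whose common invariant submodules all lie in $\ker\pi$.
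\end{proposition}

\begin{proof}
The map $\pi\iota$ is multiplication by some $c\ne0$. In characteristic $p$, take a non-zero Cartier operator $C$, and let $\mm$ be given by Lemma \ref{test} for the operator $cC$. Use $\iota C\pi$ with domain $\pi^{-1}(\mm)$. If $N$ is invariant, then $\pi(N)\subseteq\mm$ is an ideal stable under $cC$, so it is zero.

Now let $R=\OO[W]$. Multiplying $\iota$ by an element of $W$, we may assume that the constant coefficient $c_1$ of $c$ is non-zero. Choose $n$ with $C_n(c)=c_1$, and put $\pi'=C_n\pi$ and $\iota'=\iota\Phi_n$. The identity $C_n(\Phi_n(x)y)=xC_n(y)$ shows that $\pi'\iota'$ is multiplication by $c_1$. By (F3), choose a prime $\ell$ with $\bigcap_j\ell^j\OO[1/c_1]=0$. We use the two maps
$$\iota'C_2\pi'\ \text{ on }A,\qquad\iota'\ell^{-1}\varepsilon\pi'\ \text{ on }(\varepsilon\pi')^{-1}(\ell\OO).$$
Suppose that $N$ is invariant and $\pi(N)\ne0$. Then $\fa=\pi'(N)$ is a non-zero ideal of $R$. The first map gives $c_1C_2(\fa)\subseteq\fa$, whence $\fa\cap\OO\ne0$. The second shows that $\fa\cap\OO$ is stable under multiplication by $c_1/\ell$. This contradicts the choice of $\ell$.
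\end{proof}

\section{The proofs of the Main Theorem and Theorem A}\label{proofs}

\begin{proof}[Proof of the Main Theorem]
Let $G\le G_1$, with $G_1$ finitely generated, metabelian and self-similar. By Corollary \ref{obstruction}, $G_1$ is toric. We have $G'\le G_1'$, compatibly with the map $G/G'\to G_1/G_1'$. By (F1), for each $P\in\Ass_0(G')$ the group $U_P$ is a subgroup of $U_{P_1}$ for some $P_1\in\Ass_0(G_1')$. Hence $G$ is toric. If $G_1$ is also finitely presented, then Theorem \ref{tame} and Lemma \ref{wreath} show that it does not contain $\Z\wr\Z$. This proves the necessity of both conditions.

For sufficiency, put $Q=G/G'$, and let $E$ be the injective hull of the $\Lambda$-module $G'$. Since $H^2(Q,E)=0$, the pushout of $G$ along $G'\to E$ splits. So $G$ embeds in $E\rtimes Q$. Being finitely generated, it embeds in $M\rtimes Q$ for a finitely generated submodule $M\subseteq E$. By (F4), $\Ass(M)\subseteq\Ass(G')$.

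Write $Q=Y\times S$ with $Y$ free abelian and $S$ finite. As a $\Z Y$-module, $M$ embeds in a finite direct sum of finitely generated $P_j$-coprimary modules $M_j$, where each $P_j$ is the contraction of an associated prime of $G'$. (If $M=0$, use the single summand $\Z/2$.) Whenever $P_j\cap\Z=0$, the group $U_{P_j}$ is toric in part 1), and it is algebraic in part 2) by Lemma \ref{wreath}.

In part 1), apply Proposition \ref{envelope} to each $M_j$. In part 2), apply first Lemma \ref{baumslag} and then Proposition \ref{envelope}. We obtain free abelian groups $Y_j\ge Y$, finitely generated $\Z Y_j$-modules $M_j^*$, and jointly injective $\Z Y$-linear maps $\theta_j:M\to M_j^*$. All the groups $(M_j^*)^r\rtimes Y_j$ are transitive self-similar. In part 2) the modules $M_j^*$ are tame, because the augmentation ideal contributes only the zero character.

Let $S$ act by translation on the module $\mathrm{Map}(S,M_j^*)$ of functions $S\to M_j^*$, and put
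$$G_j=\mathrm{Map}(S,M_j^*)\rtimes(Y_j\times S).$$
This is a finitely generated metabelian group containing $(M_j^*)^{|S|}\rtimes Y_j$ with finite index. So it is transitive self-similar, and in part 2) it is finitely presented. The maps $x\mapsto(\sigma\mapsto\theta_j(\sigma x))$ and the inclusions $Q\le Y_j\times S$ embed $M\rtimes Q$ in $\prod_jG_j$. Lemma \ref{index}\,c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
The necessity in 1) is Corollary \ref{obstruction}. For the other assertions we may pass to subgroups of finite index, by Lemma \ref{index}\,b). A reduced module stays reduced over a subgroup of finite index in $Q$, because a finitely generated torsion-free module over a domain embeds in a free one. So we assume that $Q$ is free abelian.

1) Take a minimal jointly injective family of homomorphisms $\pi_j:A\to R_j=\Lambda/P_j$. The submodule $\bigcap_{i\ne j}\ker\pi_i$ is non-zero, and $\pi_j$ embeds it in $R_j$. It therefore contains a copy of $R_j$. This gives $\iota_j:R_j\to A$ with $\pi_j\iota_j\ne0$, and shows that $P_j\in\Ass(A)$. Now apply Proposition \ref{detect} for every $j$, and then Lemma \ref{criterion}\,a).

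2) Let $T_0$ be the largest finite submodule of $A$. By the Artin--Rees lemma, $\ann(T_0)^jA$ meets $T_0$ trivially for large $j$, and it has finite index in $A$. So we may assume that $T_0=0$.

The torsion subgroup $T$ embeds in a finite sum of $P_j$-coprimary quotients $M_j$, each of prime exponent $p_j$. Choose powers $n_j$ of $p_j$ with $P_j^{n_j}M_j=0$, and put $n=\prod_jn_j$. Modulo $p_j$, every element of $\Z Q^n$ is an $n_j$-th power in $\Lambda$. Hence $P_j\cap\Z Q^n$ kills $M_j$, and $M_j$ is torsion-free over $\Z Q^n/(P_j\cap\Z Q^n)$. After replacing $Q$ by $Q^n$, the module $T$ is therefore reduced, and it still has no non-zero finite submodule.

By Lemma \ref{wreath}, $A/T$ has finite rank. So every prime ideal containing both $\ann(A/T)$ and a prime number has finite index, and is not associated to $T$. By prime avoidance there is $\beta\in\ann(A/T)$ outside all associated primes of $T$. Take $\pi_j$ and $\iota_j$ for $T$ as in 1), and apply Proposition \ref{detect} to the maps $\pi_j\beta:A\to R_j$ and $\iota_j$. A common invariant submodule $N$ satisfies $\beta N=0$, hence $N\cap T=0$.

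Finally, take a prime $\ell$ that does not divide the exponent of $T$ and satisfies $\bigcap_j\ell^j(A/T)=0$. Then $\ell A$ has finite index in $A$. Adding the pair $(\ell x\mapsto x,\ \mathrm{id}_Q)$ to the family forces $N\subseteq T$, so $N=0$. Lemma \ref{criterion}\,a) applies.
\end{proof}

\section{Undecidability: the proof of Theorem B}\label{undec}

By Matiyasevich's theorem \cite{Mat}, no algorithm decides whether a polynomial $F\in\Z[X_1,\dots,X_k]$ has an integer zero. We encode $F$ in a module by means of binomial expansions. That device was used for other decision problems in metabelian groups by Dong \cite{Dong}.

Let $d\ge\max\{1,\deg F\}$, and write $F=\sum_{|\alpha|\le d}F_\alpha\prod_j\binom{X_j}{\alpha_j}$ with $F_\alpha\in\Z$. Put
$$B=\Z[\tau,\nu_1,\dots,\nu_k]/(\tau,\nu_1,\dots,\nu_k)^{d+1}.$$
Let $\lambda:\QQ B\to\QQ$ be the linear form with $\lambda(\nu^\alpha)=F_\alpha$ that vanishes on multiples of $\tau$. For all integers $m_0,\dots,m_k$,
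\begin{equation}\label{F}
\lambda\Big((1+\tau)^{m_0}\prod_{j=1}^k(1+\nu_j)^{m_j}\Big)=F(m_1,\dots,m_k).
\end{equation}
Fix distinct primes $p_1,\dots,p_k>3$ and define the rings
$$A_1=\Z[\tfrac16][z^{\pm1},\tau,\delta]/(\tau^{d+1},\delta^3),\qquad A_2=\Z[\tfrac1{6p_1\cdots p_k}]\otimes B[\delta]/(\delta^3).$$
Put $y=2(1+\delta)$ and $t=3(1+\tau)$ in both rings, $u=1+\delta^2z$ in $A_1$, and $w_j=p_j(1+\nu_j)$ in $A_2$. Consider the groups of units
$$V_1=\langle u\rangle,\qquad V_2=\{1+\delta^2\beta\mid\beta\in B,\ \lambda(\beta)=0\},$$
$$Q_1=\langle y,t,z\rangle\times V_1,\qquad Q_2=\langle y,t,w_1,\dots,w_k\rangle\times V_2.$$
Each $Q_i$ is free abelian of finite rank, and $V_i$ is the kernel of its reduction modulo the nilradical. Let $A=A_1\times A_2$, $Q=Q_1\times Q_2$ and $G_F=A\rtimes Q$.

A unit plus a nilpotent element is a unit. So $2,3$ and, for $i=2$, the $p_j$ are invertible in the subring generated by $Q_i$, and this subring is $A_i$. Since $(y,1)-(1,1)=(1+2\delta,0)$, the group $Q$ generates the ring $A$. Thus $A=\Z Q/I$, and generators of $I$ can be computed from $F$ using Gr\"obner bases over $\Z$. The module $A$ is $\Z$-torsion-free of Krull dimension 2. It is toric, since its groups $U_P$ are $\langle2,3,z\rangle$ and $\langle2,3,p_1,\dots,p_k\rangle$. Theorem B therefore follows from the next result.

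\begin{proposition}\label{H10}
The group $G_F$ is self-similar if and only if $F$ has an integer zero.
\end{proposition}

\begin{proof}
Put $v=\delta^2\tau^d$. It annihilates the nilradical of each $A_i$. The ideal $L=vA_1$ of $A$ equals $v\,\Z[\frac16][z^{\pm1}]$ and meets every non-zero ideal of $A_1$ non-trivially.

{\bf 1) Suppose that $F(m_1,\dots,m_k)=0$ with $m_j\in\Z$.} Define ring homomorphisms $\sigma:A_1\to A_1$ and $\rho:A_1\to A_2$, both fixing $\delta$ and $\tau$, by
$$\sigma(z)=yz,\qquad\rho(z)=\prod_jw_j^{m_j}.$$
Then $\sigma(u)=u^2$, so $\sigma(Q_1)\subseteq Q_1$. By (\ref{F}) a positive power of $\rho(u)$ lies in $V_2$, so $\rho$ maps a subgroup of finite index in $Q_1$ into $Q_2$. For a prime $\ell\nmid6p_1\cdots p_k$ we obtain three virtual semilinear maps
$$(x_1,x_2)\mapsto(\sigma x_1,0),\qquad(x_1,x_2)\mapsto(0,\rho x_1),\qquad(x_1,\ell x_2)\mapsto(0,x_2).$$
An invariant submodule is an ideal $N_1\times N_2$, and the third map gives $N_2=0$. If $N_1\ne0$, it contains $vh(z)$ for a non-zero Laurent polynomial $h$. Then $N_2$ contains
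$$\rho\sigma^i(vh(z))=v\,h\Big(2^i\prod_jp_j^{m_j}\Big)$$
for all $i\ge0$. Some of these elements are non-zero, a contradiction. By Lemma \ref{criterion}\,a), $G_F$ is self-similar.

{\bf 2) Suppose that $F$ has no integer zero.} Let $f:H\to G_F$ be a virtual endomorphism. We show that $f(mL)\subseteq mL$ whenever $mL\subseteq H$. Then every finite family leaves some non-trivial normal subgroup $mL$ invariant, so $G_F$ is not self-similar.

The group $H$ contains $Q_1^n$ for some $n\ge1$, and it contains an ideal $A_0$ of finite index in $A_1$. The ideal $A_{00}=(y^n-1,z^n-1)A_0$ also has finite index, and it lies in $H'$. So $f(A_{00})\subseteq A$, and $f|_{A_{00}}$ extends to a $\QQ$-linear map
$$(g_1,g_2):\QQ A_1\to\QQ A_1\times\QQ A_2.$$
For $q\in Q_1^n$ we have $g_i(qx)=\phi_i(q)g_i(x)$, where $\phi_i(q)$ is the $Q_i$-component of $f(q)$. Since $A$ and $Q$ are torsion-free, $f$ agrees with $(g_1,g_2)$ on $L\cap H$. It is therefore enough to prove that $g_2(L)=0$ and $g_1(L)\subseteq L$.

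Fix $i$ with $g_i(L)\ne0$, and write $g=g_i$ and $\phi=\phi_i$. In $\QQ A_i$ and in $\QQ A_i/(\delta)$ all zero divisors are nilpotent. As $y^n-2^n$ is nilpotent and $g\ne0$, the element $\phi(y^n)-2^n$ is a zero divisor, hence nilpotent. So $\phi(y^n)\in y^nV_i$. In the same way $\phi(t^n)\in t^nV_i$ and $\phi(u^n)\in V_i$.

The truncated binomial series expresses $\delta=(2^{-n}y^n)^{1/n}-1$ as a rational polynomial in $y^n$. Likewise $\tau$ is a rational polynomial in $t^n$. It follows that $g(\delta x)=\delta'g(x)$ and $g(\tau x)=\tau'g(x)$, where $\delta'\equiv\delta$ and $\tau'\equiv\tau$ modulo $\delta^2$. Hence
$$g(\delta^2x)=\delta^2g(x),\qquad g(vx)=vg(x).$$
From $n\delta^2z=u^n-1$ we get $g(\delta^2zx)=\delta^2\beta g(x)$. Here $\beta\in\QQ z$ if $i=1$, while $\beta\in\QQ B$ and $\lambda(\beta)=0$ if $i=2$. Denoting reduction modulo $\delta$ by a bar, we obtain
\begin{equation}\label{beta}
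\overline{g(zx)}=\beta\,\overline{g(x)}.
\end{equation}
Since $g(L)\ne0$, some $g(x)$ is not nilpotent, so $\overline{g(x)}$ is not a zero divisor. Computing $\overline{g(z^nx)}$ in two ways gives $\beta^n=\overline{\phi(z^n)}$.

Suppose that $i=2$. Then for some integers $e,e_0,\dots,e_k$,
$$\beta^n=2^e\,3^{e_0}(1+\tau)^{e_0}\prod_{j=1}^kp_j^{e_j}(1+\nu_j)^{e_j}.$$
The constant term $\beta_0$ of $\beta$ is a non-zero rational number, so $n$ divides $e_0,\dots,e_k$. Unipotent $n$-th roots in $\QQ B$ are unique, so $\beta=\beta_0(1+\tau)^{e_0/n}\prod_j(1+\nu_j)^{e_j/n}$. By (\ref{F}),
$$0=\lambda(\beta)=\beta_0F(e_1/n,\dots,e_k/n),$$
contrary to our assumption. Thus $g_2(L)=0$.

Suppose that $i=1$. Then $\beta=cz$ with $c\in\QQ$ and $c^n\in\langle2,3\rangle$, so $c$ is a unit of $\Z[\frac16]$. By (\ref{beta}) there is $h_0\in\QQ[z^{\pm1}]$ such that $g(vh(z))=v\,h(cz)h_0(z)$ for all Laurent polynomials $h$. For some $r\ge1$ we have $z^r-1\in A_{00}$. Hence $(c^rz^r-1)h_0$ has coefficients in $\Z[\frac16]$. By Gauss's lemma so has $h_0$, and $g_1(L)\subseteq L$.
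\end{proof}

\section{Examples}\label{examples}

1) Let $g$ be a prime element of $\Z[x^{\pm1},y^{\pm1}]$ and $A=\Z[x^{\pm1},y^{\pm1}]/(g)$. Then $A\rtimes\Z^2$ is self-similar if and only if the Newton polygon of $g$ is a point or a segment. Indeed, for a point $A$ has positive characteristic. Otherwise $A$ has transcendence degree 1 over $\QQ$, and it is toric exactly when some non-trivial monomial is algebraic, that is, when the polygon is a segment. The choice $g=y-x-1$ gives the example of \cite{KL}. By the Main Theorem this group does not even embed in a finitely generated self-similar metabelian group.

2) The derived subgroup of a free metabelian group of finite rank $r\ge2$ lies in a free module, by the Magnus embedding. So this group is toric, and it embeds in a finitely generated transitive self-similar metabelian group. It contains $\Z\wr\Z$, so it embeds in no finitely presented one. The proof of Proposition \ref{envelope}, with $B=\Z$ and $Q=W=\Z$, shows that $(\Z\wr\Z)\times\Z$ is transitive self-similar, although $\Z\wr\Z$ is not \cite{DS}.

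3) For $F=X_1^2+1$ the group $G_F$ of Section \ref{undec} is toric and not self-similar. So ``embeds in'' cannot be replaced by ``is'' in part 1) of the Main Theorem, and the hypothesis that $A$ is reduced cannot be dropped from part 1) of Theorem A.

\end{document}
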